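\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sg}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Global existence and partial regularity for a chemotaxis--haptotaxis model with tissue remodeling in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the cancer invasion model
$$
\left\{\begin{array}{l}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w),\\
\tau v_t=\Delta v-v+u,\\
w_t=-vw+\eta w(1-u-w)
\end{array}\right.
$$
under no-flux conditions in a smooth bounded domain $\Omega\subset\R^N$, $N\ge2$. For every $\mu>0$, with no smallness condition on the other parameters or on the data, we construct a global weak solution whose singular set has parabolic Hausdorff dimension {\bf strictly less than $N-2$} if $N\ge3$, and is empty if $N=2$. The result holds up to the boundary. In three dimensions the solution is therefore classical, on each bounded time interval, outside a compact subset of $\bar\Omega$ of dimension less than one. The proof rests on an $\varepsilon$-regularity criterion involving only the mass of the cells, and on a weighted estimate which gives $u\in L^{2+\gamma}$. Neither uses spatial regularity of $w$. We also obtain eventual smoothness for the logistic Keller--Segel system in all dimensions when $\mu>\chi^2/16$.
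\end{abstract}

\section{Introduction}

Invading cancer cells follow the gradient of an enzyme that they secrete (chemotaxis) and the gradient of the immobile tissue that this enzyme degrades (haptotaxis). Building on the model of Keller and Segel \cite{KS}, Chaplain and Lolas \cite{CL} described this process by
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w),&x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
w_t=-vw+\eta w(1-u-w),&x\in\Omega,\ t>0,\\
\partial_\nu u-\chi u\partial_\nu v-\xi u\partial_\nu w=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),&x\in\Omega.
\end{array}\right.
\end{equation}
Here $u$, $v$ and $w$ are the densities of cells, enzyme and tissue, and $\eta$ is the rate at which the tissue remodels. The basic question is how far the damping $-\mu u^2$ restrains the two taxis mechanisms.

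If $w\equiv0$, then \eqref{sys} is the logistic Keller--Segel system. Its solutions are bounded for all $\mu>0$ when $N=2$ (Osaki et al.\ \cite{OTYM}), and for large $\mu$ in convex domains of any dimension (Winkler \cite{W10}; Jiang \cite{Jiang} shows that $\mu>N\chi/4$ suffices for every $\tau$). For small $\mu$ and $N\ge3$, singularities have to be expected, since parabolic--elliptic versions of the system blow up (Fuest \cite{Fuest}, Liu, Wang and Zhou \cite{LWZ}). Lankeit \cite{La} constructed global weak solutions for all $\mu>0$. Eventual smoothness is studied in \cite{La} for $N=3$, and by Tang, Zheng and Ke \cite{TZK} for $N=4$.

If $\eta=0$, the tissue equation gives a one-sided bound for $\Delta w$. This leads to boundedness in three dimensions for large $\mu$ (Cao \cite{Cao}).

For $\eta>0$ that bound is lost. In the plane, Tao and Winkler \cite{TW14} treated $\tau=0$, and Pang and Wang \cite{PW17} treated $\tau>0$ with large $\mu$. Zheng \cite{Z} then proved global existence and boundedness for every $\mu>0$; see also \cite{Jin18,PW18}. The results in higher dimensions that we are aware of rely on smallness assumptions \cite{PW18} or on a change of the model, such as saturated signal production \cite{TW19} or nonlinear diffusion \cite{Jin24}. Entropy methods give weak solutions of related haptotaxis models \cite{SSW}, but do not show that these solutions are bounded anywhere.

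The purpose of this paper is to find what becomes of the theorem of \cite{Z} when $N\ge3$ and $\mu>0$ is arbitrary. The planar proof controls $\int a^p|\nabla v|^2$, where $a=ue^{-\xi w}$, by an interpolation inequality that fails for $N\ge3$. Integrating the chemotactic term by parts, as one does when $w\equiv0$, produces $\nabla w$. This quantity has no parabolic smoothing, and it keeps a record of every earlier concentration of $u$.

We assume that, for some $\vartheta\in(0,1)$,
\begin{equation}\label{data}
0\le u_0,v_0,w_0\in C^{2+\vartheta}(\bar\Omega),\qquad
\partial_\nu u_0=\partial_\nu v_0=\partial_\nu w_0=0\ \mbox{ on }\partial\Omega.
\end{equation}
A \emph{global weak solution} is a triple of nonnegative functions with the following properties. On every $\Omega\times(0,T)$ we have $u,w_t\in L^2$, $v\in W^{2,1}_2$, $w\in L^\infty$ and $\nabla(ue^{-\xi w})\in L^1$. The equations and side conditions for $v$ and $w$ hold almost everywhere. Finally,
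\begin{equation}\label{weak}
\begin{aligned}
&\int_0^\infty\!\!\int_\Omega\Big(-u\varphi_t+\big(e^{\xi w}\nabla(ue^{-\xi w})-\chi u\nabla v\big)\cdot\nabla\varphi\Big)\\
&\qquad=\int_\Omega u_0\varphi(\cdot,0)+\mu\int_0^\infty\!\!\int_\Omega u(1-u-w)\varphi
\end{aligned}
\end{equation}
for all $\varphi\in C_c^\infty(\bar\Omega\times[0,\infty))$. For smooth functions, $e^{\xi w}\nabla(ue^{-\xi w})=\nabla u-\xi u\nabla w$.

For $z=(x,t)$ put $\dist(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$. Let $\mathcal C_r(z)$ denote the open balls of this metric and $\mathcal P^s$ its Hausdorff measures, and let $Q_r(z)=\mathcal C_r(z)\cap(\Omega\times(0,\infty))$. The \emph{singular set} is the closed set
$$
\Sg=\{z\in\bar\Omega\times[0,\infty):\ u\notin L^\infty(Q_r(z))\mbox{ for every }r>0\}.
$$

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain. Let $\tau,\mu>0$ and $\chi,\xi,\eta\ge0$, and assume \eqref{data}. There are $\gamma\in(0,\frac14]$ and $\varepsilon_*>0$, depending only on $\Omega$, the parameters and $\|w_0\|_{L^\infty}$, and a global weak solution of \eqref{sys} with the following properties.
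\begin{itemize}
\item[(i)] $\displaystyle\sup_{s\ge0}\int_s^{s+1}\!\!\int_\Omega u^{2+\gamma}<\infty$.
\item[(ii)] At every $z\in\Sg$ one has $\displaystyle\limsup_{r\to0}r^{-N}\iint_{Q_r(z)}u\ge\varepsilon_*$.
\item[(iii)] If $N\ge3$, then $\mathcal P^{N-2-2\gamma}(\Sg)=0$. If $N=2$, then $\Sg=\emptyset$, and $u$ and $v$ are bounded in $\Omega\times(0,\infty)$.
\item[(iv)] The solution is of class $C^{2,1}$, and solves \eqref{sys} classically, near every $(x,t)\in\bar\Omega\times[0,\infty)$ for which $\{x\}\times[0,t]$ does not meet $\Sg$. It equals the local classical solution as long as the latter exists.
\end{itemize}
\end{theorem}

\begin{theorem}\label{late}
Let $(u,v,w)$ be the solution constructed in Theorem \ref{main}.
\begin{itemize}
\item[(i)] If $\int_s^{s+1}\int_\Omega(u-L)_+\to0$ as $s\to\infty$ for some constant $L$, then $u$ is bounded in $\Omega\times(T,\infty)$ for some $T$.
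\item[(ii)] If $w_0\equiv0$, $u_0\not\equiv0$ and $\mu>\chi^2/16$, then the solution is classical for all large $t$, and $(u,v)\to(1,1)$ uniformly as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) For $N=2$, Theorem \ref{main} gives the main theorem of \cite{Z}. The hypothesis $\mu>0$ cannot be dropped, since blow-up occurs for $\mu=0$, $w\equiv0$ and $N=2$ \cite{HV}.

(ii) Let $N\ge3$, and let $\Sigma_T\subset\bar\Omega$ be the projection of $\Sg\cap\{t\le T\}$. This set is compact and has dimension at most $N-2-2\gamma$, and the solution is classical on $(\bar\Omega\setminus\Sigma_T)\times[0,T]$. In particular, no classical solution in three dimensions can blow up along a curve or a surface, however small $\mu$ is. The set of singular times has dimension at most $\frac N2-1-\gamma$.

(iii) The bound $u\in L^2$ supplied by the logistic term corresponds under scaling to the dimension $N-2$. For $N=3$ this is the exponent of the Caffarelli--Kohn--Nirenberg theorem for the Navier--Stokes equations \cite{CKN}. Part (iii) goes below it. To our knowledge, Theorem \ref{main} with $N\ge3$ is new even for $w\equiv0$. Related results for other chemotaxis systems are the local regularity criterion for the planar Keller--Segel system \cite{NSS} and the Leray-type structure theorem of \cite{W23}.

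(iv) We do not decide whether $\Sg$ is nonempty for some data when $N\ge3$, and we do not prove uniqueness after a singular time.
\end{remark}

Section 2 introduces regularized problems and a potential $\Psi$ of $u$ which dominates $v$ and $\nabla v$. In Section 3 we first prove a Caccioppoli inequality in $L^1$, using the level set decomposition of Boccardo and Gallou\"et \cite{BG}. De Giorgi's iteration turns it into an $\varepsilon$-regularity criterion, which shows that $1/\Psi$ is a length scale on which the solution is regular. We then test the cell equation with smoothed indicators of the sets $\{\Psi>1/r\}$ and obtain a bound for $\iint u^2\Psi^{2\gamma}$. The small factor $\gamma$ plays the part that $p-1$ plays in \cite{Z}; the argument is in the spirit of the higher integrability method of Gehring \cite{Ge}.

\section{Preliminaries}

Constants $C,c>0$ depend only on $\Omega$, the parameters and $\bar w:=\max\{1,\|w_0\|_{L^\infty}\}$. Constants $C'$ may also depend on the initial data. Any further dependence is indicated. In particular, constants do not depend on the parameter $\delta$ below.

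We use the standard absorption lemma \cite[Lemma 6.1]{Gi}. If $Z\ge0$ is bounded on $[R',R]$ and $Z(s)\le\frac12Z(s')+M(s'-s)^{-k}$ whenever $R'\le s<s'\le R$, then
\begin{equation}\label{absorb}
Z(R')\le C(k)M(R-R')^{-k}.
\end{equation}

\subsection{The regularized problems}

For $\delta\in[0,1]$ let $\sigma_\delta(u)=u/(1+\delta u)$. We replace $u$ by $\sigma_\delta(u)$ in the second and third equations of \eqref{sys}. As in \cite{TW14,PW17,Z}, put
$$\rho=e^{\xi w},\qquad a=u/\rho.$$
The regularized system is
\begin{equation}\label{reg}
\left\{\begin{array}{l}
(\rho a)_t=\nabla\cdot(\rho\nabla a-\chi\rho a\nabla v)+\mu u(1-u-w),\\
\tau v_t=\Delta v-v+\sigma_\delta(u),\\
w_t=-vw+\eta w(1-\sigma_\delta(u)-w),
\end{array}\right.
\end{equation}
with $\partial_\nu a=\partial_\nu v=0$ and unchanged initial data. Its first equation also reads
\begin{equation}\label{nondiv}
\begin{aligned}
a_t-\Delta a={}&(\xi\nabla w-\chi\nabla v)\cdot\nabla a\\
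&+a\big(\mu(1-u-w)-\xi w_t-\chi\Delta v-\chi\xi\nabla v\cdot\nabla w\big).
\end{aligned}
\end{equation}

The local theory is the usual one (cf.\ \cite{TW14,PW17,TW19}). One solves successively for $v$, $w$ and $a$, and Schauder estimates give a contraction for short times, uniformly in $\delta\in[0,1]$. Thus there is a unique maximal classical solution. It depends continuously on $\delta$, and it can be continued as long as its $C^{2+\vartheta}(\bar\Omega)$ norm stays bounded. In particular, there is $t_*\in(0,1]$, independent of $\delta$, with
\begin{equation}\label{short}
u+v\le C'\quad\mbox{in }\Omega\times(0,2t_*).
\end{equation}
By comparison, $u,v\ge0$ and $0\le w\le\bar w$. Hence
$$1\le\rho\le C,\qquad|\rho_t|\le C(1+u+v).$$
From $\frac d{dt}\int_\Omega u\le\mu\int_\Omega u-\mu\int_\Omega u^2$ we get
\begin{equation}\label{mass}
\int_\Omega u(\cdot,t)\le\max\{\|u_0\|_{L^1},|\Omega|\},\qquad\int_s^{s+1}\!\!\int_\Omega u^2\le C'.
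\end{equation}

Let $z_0=(x_0,t_0)$ with $x_0\in\bar\Omega$, and let $0<r\le1$, $r^2\le t_0$. To \emph{rescale at $(z_0,r)$} means to evaluate
$$r^2a,\qquad\rho,\qquad B:=r\chi\nabla v,\qquad F:=r^4\mu u(1-u-w)$$
at $(x_0+rx,t_0+r^2t)$. We again call the first two functions $a$ and $\rho$. In $D=(\Omega-x_0)/r$ they satisfy
$$(\rho a)_t=\nabla\cdot\big(\rho(\nabla a-aB)\big)+F,$$
with no flux through $\partial D$. In these variables we write $Q_s=\{x\in D:|x|<s\}\times(-s^2,s^2)$. The Sobolev inequalities in $D$, and the bound $|Q_s|\ge cs^{N+2}$ for $s\le1$, hold uniformly in $z_0$ and $r$.

For $H\in C^{1,1}_{loc}$ and smooth $\varphi$, which need not vanish on $\partial D$, we have
\begin{equation}\label{ren}
\begin{aligned}
&\frac d{dt}\int_D\rho H(a)\varphi+\int_D\rho H''(a)\nabla a\cdot(\nabla a-aB)\varphi\\
&\quad=\int_D\rho H(a)\varphi_t-\int_D\rho H'(a)(\nabla a-aB)\cdot\nabla\varphi\\
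&\qquad+\int_DH'(a)F\varphi-\int_D\rho_t\big(aH'(a)-H(a)\big)\varphi.
\end{aligned}
\end{equation}
For convex $H$ we always combine this with $\nabla a\cdot(\nabla a-aB)\ge\frac12|\nabla a|^2-\frac12a^2|B|^2$.

\begin{lemma}\label{moser}
Suppose that, after rescaling, $|B|+|\rho_t|\le L$ and $F\le La$ in $Q_1$. Then
$$\sup_{Q_{1/2}}a+\iint_{Q_{1/2}}|\nabla a|\le C(L)\iint_{Q_1}a.$$
The same holds if both cylinders are intersected with a half-space $\{t<T\}$.
\end{lemma}

\begin{proof}
Take $H(a)=a^p$, $p\ge2$, and $\varphi=\zeta^2$ in \eqref{ren}, where $\zeta$ is a cutoff function. This gives
$$\sup_t\int a^p\zeta^2+\iint|\nabla a^{p/2}|^2\zeta^2\le C(L)p^2\iint a^p(\zeta^2+|\nabla\zeta|^2+|\zeta_t|).$$
Moser's iteration yields $\sup_{Q_s}a\le C(L)(s'-s)^{-k}\|a\|_{L^2(Q_{s'})}$ for $\frac12\le s<s'\le1$ and some $k=k(N)$. Since $\|a\|_{L^2}^2\le\|a\|_{L^\infty}\|a\|_{L^1}$, \eqref{absorb} gives $\sup_{Q_{3/4}}a\le C(L)\iint_{Q_1}a$. The case $p=2$ then gives the gradient bound.
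\end{proof}

\begin{lemma}\label{smooth}
Let $O'\Subset O$ be balls in $\R^N$ and $T<\infty$. If a classical solution of \eqref{reg} satisfies $u+v\le L$ in $(O\cap\Omega)\times(0,T)$, then $a$, $v$ and $w$ are bounded in $C^{2+\vartheta,1+\vartheta/2}((O'\cap\bar\Omega)\times[0,T))$, independently of $\delta$.
\end{lemma}

\begin{proof}
Here $C'$ may depend on $O,O',T,L$ and $p$. Choose $\zeta\in C^\infty(\bar\Omega)$ supported in $O$, with $0\le\zeta\le1$, $\partial_\nu\zeta=0$, and $\zeta=1$ near $\bar O'\cap\bar\Omega$. Local parabolic estimates bound $v$ in $W^{2,1}_p$ near the support of $\zeta$ for every $p<\infty$. So $\nabla v$ is bounded there. Equation \eqref{nondiv} and the differentiated equation for $w$ give
\begin{gather*}
|(\partial_t-\Delta)(\zeta^2a)|\le C'(1+\zeta|\nabla w|)(1+\zeta|\nabla a|)+C'\zeta^2|\Delta v|,\\
\zeta|\nabla w(\cdot,t)|\le C'+C'\int_0^t\zeta|\nabla a|.
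\end{gather*}
For $p\ge2$, integration by parts and the bound on $a$ show that
$$\int_\Omega(\zeta|\nabla a|)^{2p}\le C'\int_\Omega(\zeta|\nabla a|)^{2p-2}\big(|D^2(\zeta^2a)|+\zeta|\nabla a|+1\big).$$
Put $I(t)=\int_0^t\int_\Omega(\zeta|\nabla a|)^{2p}$. By Young's inequality and maximal $L^p$ regularity,
$$I(t)\le C'+C'\int_0^t\!\!\int_\Omega|D^2(\zeta^2a)|^p\le C'+\tfrac12I(t)+C'\int_0^tI(s)\,ds.$$
Gronwall's lemma bounds $I$, and hence bounds $\zeta^2a$ in $W^{2,1}_p$. For large $p$ it follows that $a,v,\nabla a,\nabla v$ are locally bounded in $C^{\vartheta,\vartheta/2}$. By the equation for $w$, so are $w$ and $\nabla w$. Now apply the local Schauder estimates to $v$ and then to \eqref{nondiv}, and use the equation for $w$ once more.
\end{proof}

\begin{lemma}\label{global}
For $\delta\in(0,1]$ the solution of \eqref{reg} is global, and $u\le C'(\delta)$ in $\Omega\times(0,\infty)$.
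\end{lemma}

\begin{proof}
Since $\sigma_\delta\le1/\delta$, the functions $v$, $\nabla v$ and $\rho_t$ are bounded by $C'(\delta)$. Lemma \ref{moser} with $r=\sqrt{t_*}$, together with \eqref{short} and \eqref{mass}, bounds $u$ on the whole interval of existence. By Lemma \ref{smooth} this interval is $[0,\infty)$.
\end{proof}

\subsection{A potential that dominates the signal}

From now until the proof of Theorem \ref{main}, $(u,v,w)$ solves \eqref{reg} with $\delta\in(0,1]$. Define
\begin{gather*}
A=1+|\Omega|+\|u_0\|_{L^1}+\|v_0\|_{C^2},\qquad f=(A+u)\one_{\Omega\times(0,\infty)},\\
\|z\|=(|x|^4+t^2)^{1/4},\qquad K(z)=\|z\|^{-N-1},\qquad\Psi=K*f,
\end{gather*}
with convolution in $\R^{N+1}$. We have $K\in L^{(N+3)/(N+2)}_{loc}$. By \eqref{mass}, $\int f(\cdot,t)\le CA$. Since $\frac{N+1}2>1$, it follows that
\begin{equation}\label{tail}
\iint_{\dist(z,z')\ge1}K(z-z')f(z')\,dz'\le CA.
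\end{equation}
In particular $\Psi$ is bounded and continuous for each $\delta$. Young's convolution inequality, \eqref{short} and \eqref{mass} give
\begin{equation}\label{psibasic}
\int_s^{s+1}\!\!\int_\Omega\Psi^2\le C'\quad(s\ge0),\qquad\Psi\le C'\ \mbox{ in }\bar\Omega\times[0,t_*].
\end{equation}

\begin{lemma}\label{dom}
In $\Omega\times(0,\infty)$ we have $1+v+|\nabla v|\le C\Psi$.
\end{lemma}

\begin{proof}
The Neumann heat kernel satisfies $|\nabla_x^j\Gamma(x,y,t)|\le Ct^{-(N+j)/2}e^{-c|x-y|^2/t}$ for $j=0,1$ and $t\le1$, and $|\nabla_x^j\Gamma|\le C$ for $t\ge1$ (see \cite{Mo}). As $\Omega$ is bounded,
$$e^{-t/\tau}|\nabla_x^j\Gamma(x,y,t/\tau)|\le CK(x-y,t)\quad\mbox{for all }t>0.$$
The variation-of-constants formula gives $v+|\nabla v|\le CA+C\Psi$. Moreover, $\Psi\ge cA$ in $\Omega\times(0,\infty)$.
\end{proof}

Fix $0\le\kappa\in C_c^\infty(\mathcal C_1(0))$ with integral one, and let $\kappa_r(x,t)=r^{-N-2}\kappa(x/r,t/r^2)$. Our scale-invariant quantities are
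$$m(z,r)=r^{-N}\iint_{Q_r(z)}f,\qquad P(z,r)=r\,(\kappa_r*\Psi)(z).$$
By homogeneity, $\kappa_r*K$ is comparable to $(r+\|z\|)^{-N-1}$. Consequently
\begin{gather}
c\,P(z,r)\le\sum_{k\ge0}2^{-k}m(z,2^kr)\le CP(z,r),\label{P1}\\
P(z,r)\le Cr\Psi(z),\qquad P(z',r)\le CP(z,r)\ \mbox{ if }\dist(z,z')\le r.\label{P2}
\end{gather}
Let $\mathcal M$ be the centered maximal operator over the cylinders $\mathcal C_r$ with $r\le1$, and put
$$g=\mathcal Mf+\mathcal M(|\nabla\Psi|).$$
We write $\Omega_{s,k}=\{(x,t)\in\Omega\times(0,\infty):|t-s|<k\}$.

\begin{lemma}\label{weight}
(i) If $r\le\frac14$, $z'\in\Omega\times(0,\infty)$ and $\dist(z,z')\le r$, then
$$r^{-2}m(z,r)+|\partial_tP(z,r)|+r^{-1}|\nabla P(z,r)|\le Cg(z').$$
(ii) For all $s\ge0$ and $\gamma\in(0,\frac12]$, with $C$ independent of $\gamma$,
$$\iint_{\Omega_{s,3}}g^2\Psi^{2\gamma}\le C\iint_{\Omega_{s,5}}f^2\Psi^{2\gamma}.$$
\end{lemma}

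\begin{proof}
(i) The bounds for $m$ and for $\nabla P=r\kappa_r*\nabla\Psi$ follow from $\mathcal C_r(z)\subset\mathcal C_{2r}(z')$. Next, $|\partial_t(\kappa_r*K)|\le C(r+\|\cdot\|)^{-N-3}$. Summing over dyadic annuli of radius at most one, and using \eqref{tail} for the rest, we get $|\partial_tP(z,r)|\le C\mathcal Mf(z')+CA$. Finally, $A\le\mathcal Mf(z')$.

(ii) The kernel $\nabla K$ is smooth away from the origin, odd in $x$, and parabolically homogeneous of degree $-(N+2)$. Therefore $\mathcal Th=\nabla(K*h)$ is a Calder\'on--Zygmund operator for the metric $\dist$, bounded on $L^2$ \cite{FR}. Such operators and the maximal operator are bounded on $L^2(\omega)$ for every Muckenhoupt weight $\omega\in A_2$, with a bound depending only on the $A_2$ constant \cite{Ca,AV}.

Since $N+1<N+2$, the average of $K$ over any $\mathcal C_r(z)$ is at most $CK(z)$. Convolution with $f\ge0$ preserves this property, and so does raising to the power $2\gamma\le1$, by Jensen's inequality. Hence $\Psi^{2\gamma}$ is an $A_1$ weight, with a constant depending only on $N$.

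Let $f_1=f\one_{\Omega_{s,5}}$. By \eqref{tail}, $|\mathcal T(f-f_1)|\le CA$ where $|t-s|<4$. Thus $g\le\mathcal Mf_1+\mathcal M(|\mathcal Tf_1|)+CA$ on $\Omega_{s,3}$. As $A\le f$ there, the weighted bounds give the claim.
\end{proof}

\section{Proof of the main results}

In Lemmata \ref{cacc}--\ref{decay} we rescale at $(z_0,r)$. We denote by $\tilde f$ and $b$ the rescaled versions of $r^2f$ and $r\Psi$. Then $b=K*\tilde f$, and Lemma \ref{dom} shows that
\begin{equation}\label{struct}
|B|\le Cb,\qquad|\rho_t|\le C(a+b),\qquad F\le Cab-\mu a^2\qquad\mbox{in }Q_1.
\end{equation}
The term containing $\rho_t$ in \eqref{ren} can be much larger than the damping. It vanishes, however, when $H$ is linear. We therefore work with functions of linear growth.

\begin{lemma}\label{cacc}
Let $\Phi\in C^{1,1}([0,\infty))$ be convex, with $\Phi(0)=0$ and $0\le\Phi'\le1$. Suppose that $s\Phi'(s)-\Phi(s)\le\ell$ and $s^2\Phi''(s)\le\ell$ for some $\ell\ge0$. Put $y=\Phi(a)$. Then for $\frac12\le R'<R\le1$,
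$$\iint_{Q_{R'}}\Phi'(a)a^2+\|y\|_{L^{1+1/N}(Q_{R'})}\le\frac C{(R-R')^4}\Big(\iint_{Q_R}y+E\Big),$$
where
$$E=\|a\|_{L^2(Q_R)}\|b\|_{L^2(Q_R)}+\ell\iint_{Q_R}(a+b+b^2).$$
\end{lemma}

\begin{proof}
Let $Y=\iint_{Q_R}y$ and $Z(s)=\iint_{Q_s}|\nabla y|$. Fix $R'\le s<s'\le R$, and set
$$d=s'-s,\qquad s_1=\tfrac12(s+s'),\qquad X=d^{-1}(Y+E+Z(s')).$$

\emph{Step 1.} In \eqref{ren} take $H=\Phi$. Let $0\le\varphi\le1$ equal one on $Q_{s_1}$ and vanish for $|x|\ge s'$ and for $t\le-s'^2$, with $|\nabla\varphi|+|\varphi_t|\le C/d$. By \eqref{struct},
\begin{gather*}
\Phi''a^2|B|^2\le C\ell b^2,\qquad\Phi'|\nabla a-aB|\le|\nabla y|+Cab,\\
\Phi'F\le Cab-\mu\Phi'a^2,\qquad|\rho_t|(a\Phi'-\Phi)\le C\ell(a+b).
\end{gather*}
Integration in time gives
\begin{equation}\label{c1}
\sup_{|t|<s_1^2}\int_{D\cap\{|x|<s_1\}}y+\iint_{Q_{s_1}}\Phi'(a)a^2\le CX.
\end{equation}
Apply the inequality
$$\int h^{1+1/N}\le\|h\|_{L^1}^{1/N}\|h\|_{L^{N/(N-1)}}\le C\|h\|_{L^1}^{1/N}\|h\|_{W^{1,1}}$$
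to the product of $y$ and a spatial cutoff between the radii $s$ and $s_1$. Integrating in time, we obtain
\begin{equation}\label{c2}
\|y\|_{L^{1+1/N}(Q_s)}\le CX.
\end{equation}

\emph{Step 2.} For $\lambda\in2^{\mathbb Z}$ let $G_\lambda=Q_R\cap\{\lambda\le y<2\lambda\}$. Define $\Theta$ by $\Theta(0)=\Theta'(0)=0$ and $\Theta''=\lambda^{-1}\one_{(\lambda,2\lambda)}$. The function $H=\Theta\circ\Phi$ is convex, and
\begin{gather*}
0\le H\le\Phi,\qquad0\le H'\le\Phi',\qquad0\le aH'-H\le a\Phi',\\
H''=\Theta''(\Phi)\Phi'^2+\Theta'(\Phi)\Phi''.
\end{gather*}
Use this $H$ in \eqref{ren}, with a cutoff between $Q_s$ and $Q_{s_1}$. The term with $\rho_t$ is at most $C\iint_{Q_{s_1}}\Phi'(a)a(a+b)$, which is at most $CX$ by \eqref{c1}. The other terms are estimated as in Step 1, except for the part of $H''a^2|B|^2$ that contains $\Theta''$. We find
\begin{equation}\label{c3}
\iint_{Q_s\cap G_\lambda}|\nabla y|^2\le C\lambda X+C\iint_{G_\lambda}a^2b^2.
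\end{equation}
Convexity gives $\Phi(2a)\ge2\Phi(a)$. Hence any two values of $a$ on $G_\lambda$ differ by a factor of at most two. By \eqref{c3} and the Cauchy--Schwarz inequality,
\begin{equation}\label{c4}
\iint_{Q_s\cap G_\lambda}|\nabla y|\le CX^{1/2}\big(\lambda|Q_s\cap G_\lambda|\big)^{1/2}+C\|a\|_{L^2(G_\lambda)}\|b\|_{L^2(G_\lambda)}.
\end{equation}

\emph{Step 3.} We sum \eqref{c4} over $\lambda$. The sets $G_\lambda$ are disjoint, so the last terms add up to at most $CE$. Define $q>1$ by $\frac2q=1+\frac N{N+1}$, and let $\lambda_0=\|y\|_{L^q(Q_s)}$. Use $|Q_s\cap G_\lambda|\le C$ for $\lambda\le\lambda_0$, and $|Q_s\cap G_\lambda|\le(\lambda_0/\lambda)^q$ for $\lambda>\lambda_0$. This gives
$$\sum_\lambda\big(\lambda|Q_s\cap G_\lambda|\big)^{1/2}\le C\lambda_0^{1/2}\le C(XY)^{1/4},$$
where the last step is interpolation with \eqref{c2}. Since $\nabla y=0$ on $\{y=0\}$, we arrive at
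$$Z(s)\le CX^{3/4}Y^{1/4}+CE\le\tfrac12Z(s')+Cd^{-3}(Y+E).$$
By \eqref{absorb}, $Z(\frac{R+R'}2)\le C(R-R')^{-3}(Y+E)$. Now use \eqref{c1} and \eqref{c2} with $s=R'$ and $s'=\frac{R+R'}2$.
\end{proof}

From here on, $\alpha=\frac1{N+3}$.

\begin{lemma}\label{ltwo}
If $P:=P(z_0,r)\le1$, then
$$\|a\|_{L^2(Q_{3/4})}\le CP^{1/2},\qquad\|b\|_{L^2(Q_{3/4})}\le CP^{1/2+\alpha}.$$
\end{lemma}

\begin{proof}
In $Q_1$ we have $\tilde f=Ar^2+\rho a$. By \eqref{P1},
\begin{equation}\label{lone}
Ar^2+\iint_{Q_1}a\le C\iint_{Q_1}\tilde f\le CP.
\end{equation}
Let $\frac12\le s<s'\le1$ and $d=s'-s$. If $z\in Q_s$ and $z'\notin\mathcal C_{s'}(0)$, then $\|z-z'\|\ge cd(1+\|z'\|)$. Therefore
\begin{equation}\label{split}
b\le Cd^{-N-1}P+K*(\tilde f\one_{Q_{s'}})\quad\mbox{in }Q_s.
\end{equation}
Since $K\in L^{1/(1-\alpha)}_{loc}$, Young's convolution inequality bounds the $L^2(Q_s)$ norm of the last term by $C\|\tilde f\|_{L^q(Q_{s'})}$, where $\frac1q=\frac12+\alpha$. Put $U(s)=\|a\|_{L^2(Q_s)}$. Interpolation between $L^1$ and $L^2$ gives
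\begin{equation}\label{btwo}
\|b\|_{L^2(Q_s)}\le Cd^{-N-1}P+CP^{2\alpha}U(s')^{1-2\alpha}.
\end{equation}
Apply Lemma \ref{cacc} with $\Phi(a)=a$ and $\ell=0$ between the radii $s$ and $\frac{s+s'}2$. Apply \eqref{btwo} between $\frac{s+s'}2$ and $s'$. For some $k=k(N)$ we obtain
$$
U(s)^2\le Cd^{-N-5}\big(P+PU(s')+P^{2\alpha}U(s')^{2-2\alpha}\big)\le\tfrac12U(s')^2+Cd^{-k}P.
$$
By \eqref{absorb}, $U(\frac78)^2\le CP$. Inserting this into \eqref{btwo} proves the second bound.
\end{proof}

\begin{lemma}\label{decay}
There is $\varepsilon_1>0$ such that $P(z_0,r)\le\varepsilon_1$ implies $P(z_0,r')\le CP(z_0,r)$ for all $r'\in(0,r]$.
\end{lemma}

\begin{proof}
Let $P=P(z_0,r)\le1$. We first show that, for a suitable constant $C_0\ge1$,
\begin{equation}\label{dg}
\iint_{Q_{1/2}}(a-C_0P)_+\le C_0P^{1+\alpha}.
\end{equation}
Put $L=C_0P$ and $E_0=C_0P^{1+\alpha}$. For $j\ge0$ let
$$l_j=L(1-2^{-j}),\qquad R_j=\tfrac12+2^{-j-2},\qquad Y_j=\iint_{Q_{R_j}}(a-l_j)_+.$$
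Define $\Phi_j$ by $\Phi_j(0)=\Phi_j'(0)=0$ and $\Phi_j''=(l_{j+1}-l_j)^{-1}\one_{(l_j,l_{j+1})}$. Then
$$(a-l_{j+1})_+\le\Phi_j(a)\le(a-l_j)_+,$$
and Lemma \ref{cacc} applies with $\ell=2^{j+1}L$. By Lemma \ref{ltwo} and \eqref{lone}, its error term on $Q_{R_j}$ satisfies
$$E\le CP^{1+\alpha}+C2^jLP^{1/2+\alpha}\le C2^jE_0.$$
H\"older's and Chebyshev's inequalities now give
$$
\begin{aligned}
Y_{j+1}&\le\|\Phi_j(a)\|_{L^{1+1/N}(Q_{R_{j+1}})}\,\big|Q_{R_j}\cap\{a>l_{j+1}\}\big|^{\frac1{N+1}}\\
&\le C2^{6j}(Y_j+E_0)(Y_j/L)^{\frac1{N+1}},
\end{aligned}
$$
with $C$ independent of $C_0$. Suppose that $Y_j>E_0$ for all $j$. Then
$$Y_{j+1}/L\le C2^{6j}(Y_j/L)^{1+\frac1{N+1}},\qquad Y_0/L\le C/C_0.$$
For large $C_0$ this forces $Y_j\to0$, a contradiction. Hence $Y_j\le E_0$ for some $j$, and \eqref{dg} follows.

By \eqref{lone} and \eqref{dg},
$$m(z_0,sr)=s^{-N}\iint_{Q_s}\tilde f\le Cs^2P+Cs^{-N}P^{1+\alpha}\qquad(0<s\le\tfrac12).$$
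Let $\theta=2^{-n}$. Splitting the sum in \eqref{P1} at $k=n$, we find
$$P(z_0,\theta r)\le C\sum_{k<n}2^{-k}m(z_0,2^{k-n}r)+C\theta P\le C\theta P+C\theta^{-N}P^{1+\alpha}.$$
Fix $\theta$, and then $\varepsilon_1$, so that the right side is at most $P/2$ when $P\le\varepsilon_1$. Iteration gives $P(z_0,\theta^kr)\le P$ for all $k$. The values at intermediate radii are comparable to these.
\end{proof}

We return to the original variables, and write $J=\rho\nabla a-\chi u\nabla v$. The next lemma is the $\varepsilon$-regularity criterion.

\begin{lemma}\label{eps}
There is $\varepsilon_0>0$ with the following property. If $z_0\in\bar\Omega\times(0,\infty)$, $r\le1$, $2r^2\le t_0$ and $P(z_0,r)\le\varepsilon_0$, then
\begin{equation}\label{epsreg}
u+\Psi^2\le16r^{-2}\quad\mbox{in }Q_{r/2}(z_0),\qquad\iint_{Q_{r/4}(z_0)}|J|\le\frac Cr\iint_{Q_r(z_0)}f.
\end{equation}
\end{lemma}

\begin{proof}
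For small $\varepsilon_0$, \eqref{P2} and Lemma \ref{decay} give $P(z,r')\le C\varepsilon_0$ for all $z\in\overline{Q_r(z_0)}$ and $r'\le r$.

We use the familiar point selection argument. Let $h=A+u+\Psi^2$, and let $z_1$ maximize $(r-\dist(z,z_0))^2h(z)$ over $\overline{Q_r(z_0)}$. If the maximum is at most $4$, the first assertion holds. Otherwise $r_1:=h(z_1)^{-1/2}$ is less than $\frac12(r-\dist(z_1,z_0))$, and so $h\le4r_1^{-2}$ in $Q_{r_1}(z_1)$.

Rescale at $(z_1,r_1)$. The function $Ar_1^2+\rho a+b^2$ is at most $4$ in $Q_1$ and equals $1$ at the origin. By \eqref{struct}, Lemma \ref{moser} and \eqref{lone},
$$Ar_1^2+(\rho a)(0)\le C\varepsilon_0.$$
By \eqref{split}, H\"older's inequality and $\tilde f\le4$,
$$b(0)\le C\varepsilon_0+C\|\tilde f\|_{L^{N+3}(Q_1)}\le C\varepsilon_0^{\alpha}.$$
For small $\varepsilon_0$ this is a contradiction.

The first assertion and \eqref{struct} allow us to apply Lemma \ref{moser} after rescaling at $(z_0,r/2)$. Together with $|\nabla v|\le C/r$, this gives the bound for $J$.
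\end{proof}

\begin{lemma}\label{higher}
There is $\gamma\in(0,\frac14]$, depending only on $\Omega$, the parameters and $\bar w$, such that
$$\sup_{s\ge0}\int_s^{s+1}\!\!\int_\Omega u^{2+\gamma}\le C'.$$
\end{lemma}

\begin{proof}
By \eqref{short}, \eqref{psibasic} and \eqref{P2}, we can choose $r_0\le\frac14$, independent of $\delta$, such that $2r_0^2\le t_*$ and
$$P(z,r)<\varepsilon_0/2,\qquad u(z)+\Psi(z)^2\le16r^{-2}\qquad\mbox{for }t\le t_*,\ r\le r_0.$$
With Lemma \ref{eps} it follows that, for all $z\in\Omega\times(0,\infty)$ and $r\le r_0$,
\begin{equation}\label{impl}
P(z,r)\le\varepsilon_0\quad\Longrightarrow\quad u(z)+\Psi(z)^2\le16r^{-2}.
\end{equation}
By \eqref{P2} we may take $r=\min\{r_0,c/\Psi(z)\}$ here. Since $\Psi\ge c$, we get
\begin{equation}\label{upsi}
u\le C'\Psi^2.
\end{equation}

Fix $s\ge0$ and $r\le r_0$. Let $\beta$ and $\psi$ be smooth functions with values in $[0,1]$, such that $\beta=0$ on $[0,\varepsilon_0/2]$, $\beta=1$ on $[\varepsilon_0,\infty)$, $\psi=1$ on $[-1,1]$, and $\psi$ is supported in $(-2,2)$. Test the equation $u_t=\nabla\cdot J+\mu u(1-u-w)$ with
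$$\varphi(z)=\psi(t-s)\,\beta(P(z,r)).$$
This function vanishes for $t\le t_*$, so
\begin{equation}\label{test}
\mu\iint u^2\varphi\le\iint u(|\varphi_t|+\mu\varphi)+\iint|J||\nabla\varphi|.
\end{equation}
By \eqref{impl}, $\beta(P)=1$ where $r\Psi>4$. By \eqref{P2}, $\beta(P)=0$ where $r\Psi<c$.

Derivatives fall on $\beta(P)$ only in the set
$$G=\Omega_{s,2}\cap\{\varepsilon_0/2\le P(\cdot,r)\le\varepsilon_0\}.$$
Choose a maximal $r/4$-separated family of points $z_i\in G$. The sets $Q^i=Q_{r/4}(z_i)$ cover $G$, have bounded overlap, and lie in $\Omega_{s,3}$. Lemma \ref{eps} applies at each $z_i$. With \eqref{P2} it shows that $c\le r\Psi\le4$ on $Q^i$. The flux bound in \eqref{epsreg} and Lemma \ref{weight}(i) give
$$
\begin{aligned}
\iint_{Q^i}\big(u|\partial_tP|+|J||\nabla P|\big)&\le C\Big(\inf_{Q^i}g\Big)\iint_{Q_r(z_i)}f\\
&\le Cr^{N+2}\inf_{Q^i}g^2\le C\iint_{Q^i}g^2.
\end{aligned}
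$$
Summing over $i$, we deduce from \eqref{test} that
\begin{equation}\label{level}
\iint_{\Omega_{s,1}\cap\{r\Psi>4\}}u^2\le C\iint_{\Omega_{s,3}\cap\{c\le r\Psi\le4\}}g^2+C\iint_{\Omega_{s,2}\cap\{r\Psi\ge c\}}u.
\end{equation}

Let $\gamma\in(0,\frac14]$. Multiply \eqref{level} by $2\gamma r^{-2\gamma-1}$ and integrate over $r\in(0,r_0)$. The weight produced on the left is at least $(\Psi/4)^{2\gamma}-r_0^{-2\gamma}$. The weight in the last term is at most $C\Psi^{2\gamma}$. In the term with $g^2$, the radius is confined to an interval of bounded logarithmic length, and the weight is at most
$$\int_{c/\Psi}^{4/\Psi}2\gamma r^{-2\gamma-1}\,dr\le C\gamma\Psi^{2\gamma}.$$
By \eqref{mass} and \eqref{psibasic}, $\iint_{\Omega_{s,5}}\big(u^2+(A^2+u)\Psi^{2\gamma}\big)\le C'$. Put $I(s)=\iint_{\Omega_{s,1}}u^2\Psi^{2\gamma}$. Lemma \ref{weight}(ii) now yields
$$I(s)\le C\gamma\iint_{\Omega_{s,3}}g^2\Psi^{2\gamma}+C'\le C\gamma\sup_{s'\ge0}I(s')+C',$$
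where $C$ does not depend on $\gamma$. The supremum is finite by Lemma \ref{global}. Choosing $\gamma$ with $C\gamma\le\frac12$, we obtain $\sup_sI(s)\le C'$. By \eqref{upsi}, $u^{2+\gamma}\le C'u^2\Psi^{2\gamma}$, and the lemma follows.
\end{proof}

\medskip\noindent{\bf The proof of Theorem \ref{main}}

\begin{proof}
We now write $(u_\delta,v_\delta,w_\delta)$ for the solutions of \eqref{reg}.

\emph{Existence and (i).} Fix $T$; the bounds in this step are on $\Omega\times(0,T)$ and are uniform in $\delta$. By \eqref{mass}, $v_\delta$ is bounded in $W^{2,1}_2$, and hence precompact in $L^2(0,T;H^1)$.

Use \eqref{ren} in the original variables, with $\varphi=1$ and $H(a)=a-\ln(1+a)$. Here $0\le H'\le1$, $a^2H''\le1$ and $0\le aH'-H\le a$. It follows that $\nabla\ln(1+a_\delta)$ is bounded in $L^2$. By Lemma \ref{higher}, $\nabla a_\delta$ is then bounded in $L^q$, where $\frac1q=\frac12+\frac1{2+\gamma}<1$.

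Regard the right side of the equation for $w_\delta$ as a function of $(a,v,w)$. Its derivatives with respect to $a$ and $v$ are bounded, and its derivative with respect to $w$ is at most $\eta$. Thus
$$\partial_t|\nabla w_\delta|\le\eta|\nabla w_\delta|+C(|\nabla a_\delta|+|\nabla v_\delta|),$$
so $\nabla w_\delta$ is bounded in $L^q$. Since $\partial_tw_\delta$ is bounded in $L^2$, the family $w_\delta$ is precompact in $L^1$.

The functions $\rho_\delta a_\delta/(1+a_\delta)$ are bounded in $L^q(0,T;W^{1,q})$. By \eqref{ren} with $H(a)=a/(1+a)$, their time derivatives are bounded in $L^1(0,T;(W^{1,\infty})^*)$. They are therefore precompact in $L^1$, by the Aubin--Lions--Simon lemma.

Hence, along a diagonal sequence $\delta\to0$, the functions $a_\delta,v_\delta,w_\delta$ converge almost everywhere to limits $a,v,w$. Put $u=e^{\xi w}a$. Lemma \ref{higher} gives (i), and it shows that $u_\delta$ and $\sigma_\delta(u_\delta)$ converge to $u$ in $L^2$. Also $\rho_\delta\nabla a_\delta\rightharpoonup e^{\xi w}\nabla a$ in $L^q$, and $u_\delta\nabla v_\delta\to u\nabla v$ in $L^1$. We can thus pass to the limit in all three equations, and $(u,v,w)$ is a global weak solution.

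\emph{Proof of (ii).} Define $P$ from the limit $u$, and $P_\delta$ from $u_\delta$. Then $P_\delta(z,r)\to P(z,r)$, because the tails of the convolutions are uniformly small by \eqref{mass}. Suppose that $t_0>0$ and
$$\limsup_{r\to0}r^{-N}\iint_{Q_r(z_0)}u<\varepsilon_*.$$
In the sum in \eqref{P1}, the terms with $2^kr$ above any fixed radius contribute $O(r)$. Hence $\limsup_{r\to0}P(z_0,r)\le C\varepsilon_*$. We choose $\varepsilon_*$ so that $C\varepsilon_*<\varepsilon_0$. By Lemmata \ref{eps} and \ref{dom}, $u_\delta$ and $v_\delta$ are then bounded near $z_0$, uniformly along the sequence. So $z_0\notin\Sg$. Points with $t_0=0$ are not singular, by \eqref{short}. This proves (ii).

At a point outside $\Sg$ the upper limit above is zero. The same argument therefore shows that
\begin{equation}\label{unif}
\mbox{$u_\delta$ and $v_\delta$ are uniformly bounded near every point outside $\Sg$.}
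\end{equation}

\emph{Proof of (iii).} Let $N\ge3$ and $k=N-2-2\gamma>0$. By (ii) and H\"older's inequality, each $z\in\Sg$ admits arbitrarily small radii $r$ with
$$r^k\le C\iint_{Q_r(z)}u^{2+\gamma}.$$
Let $V$ be a bounded open neighborhood of $\Sg_T=\Sg\cap\{t\le T\}$. Vitali's lemma provides disjoint cylinders $\mathcal C_{r_i}(z_i)\subset V$ of this kind, with radii as small as we please, such that the $\mathcal C_{5r_i}(z_i)$ cover $\Sg_T$. Hence
$$\mathcal P^k(\Sg_T)\le C\iint_{V\cap(\Omega\times(0,\infty))}u^{2+\gamma}<\infty.$$
In particular $\Sg_T$ has Lebesgue measure zero. Letting $|V|\to0$, we get $\mathcal P^k(\Sg_T)=0$ for every $T$.

Let $N=2$. Lemma \ref{higher} and \eqref{mass} give $m(z,r)\le C'\min\{1,r^{2\gamma/(2+\gamma)}\}$ for the regularized solutions. By \eqref{P1}, $P_\delta(z,r)\to0$ as $r\to0$, uniformly in $z$ and $\delta$. Now \eqref{impl} and Lemma \ref{dom} bound $u$ and $v$ in $\Omega\times(0,\infty)$.

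\emph{Proof of (iv).} Suppose that $\{x\}\times[0,t]$ does not meet $\Sg$. By \eqref{unif} and compactness, $u_\delta+v_\delta$ is uniformly bounded on $(O\cap\Omega)\times(0,T)$ for some ball $O$ about $x$ and some $T>t$. Lemma \ref{smooth} gives convergence in $C^{2,1}$ near $(x,t)$. The last assertion follows from the continuous dependence of classical solutions on $\delta\in[0,1]$.
\end{proof}

\medskip\noindent{\bf The proof of Theorem \ref{late}}

\begin{proof}
(i) We may assume $L\ge0$. On $\Omega\times(0,\infty)$ we have $f\le A+L+(u-L)_+$. The function $K*\one_{\Omega\times\R}$ is bounded, and $\kappa_r*K\le C(r^2+|t|)^{-(N+1)/2}$. So for fixed $r$,
$$\limsup_{t\to\infty}\ \sup_{x\in\bar\Omega}P((x,t),r)\le C(A+L)r.$$
Choose $r\le1$ so that the right side is less than $\varepsilon_0$. At each point with $t$ large, Lemma \ref{eps} then applies to $u_\delta$ for all small $\delta$ in the sequence. Hence $u\le16r^{-2}$ almost everywhere for large $t$.

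(ii) Here $w_\delta\equiv0$. We use the standard Lyapunov functional of the logistic system (see \cite{HZ}), in the form
$$\mathcal F_\delta=\int_\Omega(u_\delta-1-\ln u_\delta)+\frac{\tau\chi^2}8\int_\Omega(v_\delta-\sigma_\delta(1))^2.$$
By Young's inequality, the derivative of the first term is at most
$$\frac{\chi^2}4\int_\Omega|\nabla v_\delta|^2-\mu\int_\Omega(u_\delta-1)^2.$$
Since $|\sigma_\delta(u)-\sigma_\delta(1)|\le|u-1|$, the derivative of the second is at most
$$-\frac{\chi^2}4\int_\Omega|\nabla v_\delta|^2+\frac{\chi^2}{16}\int_\Omega(u_\delta-1)^2.$$
At time $t_*$ the functions $u_\delta$ converge uniformly to $u(\cdot,t_*)$, which is positive by the strong maximum principle. So $\mathcal F_\delta(t_*)$ is bounded along the sequence, and
\begin{equation}\label{conv}
\int_{t_*}^\infty\!\!\int_\Omega(u-1)^2<\infty.
\end{equation}
By (i) with $L=1$, $u$ is bounded for large $t$. Then so are $v$ and $\nabla v$. The first equation is now a heat equation whose right side is a bounded function plus the divergence of a bounded field. Hence $u$ is uniformly H\"older continuous for large $t$, and Schauder theory, applied to $v$ and then to $u$, shows that the solution is classical. The H\"older bound and \eqref{conv} give $u\to1$ uniformly. The comparison principle for the second equation then gives $v\to1$ uniformly.
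\end{proof}

\end{document}
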